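\documentclass[UKenglish,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,geometry,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rd}{\R^d}
\newcommand{\Rk}{\R^k}
\newcommand{\Rkd}{\R^{k\times d}}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\hd}{\mathcal H^{d-1}}
\newcommand{\Ld}{\mathcal L^d}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\gh}{g_{\rm hom}}
\newcommand{\Eh}{E_{\rm hom}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

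\title[Homogenisation of cohesive functionals: a direct proof]{A direct proof of the homogenisation theorem for vectorial free-discontinuity functionals of cohesive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dal Maso and Donati on the deterministic and stochastic homogenisation of vectorial free-discontinuity functionals with bounded cohesive surface terms. Both $\Gamma$-convergence inequalities are obtained from one finite family of boxes, by cutting and pasting functions along their boundaries. No compactness or integral representation theorem for $\Gamma$-limits is used.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behaviour, as $\e\to0^+$, of the free-discontinuity functionals
\begin{equation*}
E_\e(u,A)=\int_A f\Big(\frac x\e,\nabla u\Big)dx+\int_A f^\infty\Big(\frac x\e,\frac{dD^cu}{d|D^cu|}\Big)d|D^cu|+\int_{J_u\cap A}g\Big(\frac x\e,[u],\nu_u\Big)d\hd,
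\end{equation*}
where
\begin{itemize}
\item $A\subset\Rd$ is bounded and open, and $u$ maps $A$ into $\Rk$,
\item $f(x,\xi)$ grows linearly in $\xi$ and has recession function $f^\infty$,
\item $g(x,\zeta,\nu)$ lies between two positive multiples of $|\zeta|\land1$.
\end{itemize}
Surface terms of this kind describe cohesive cracks. They do not control large jumps, so the energy is finite on a space $GBV_\star(A;\Rk)$ which is larger than $BV(A;\Rk)$, see \cite{DT22,Don}.

Dal Maso and Donati proved in \cite[Theorem 9.9]{DD} that, for stationary random integrands, $E_\e$ almost surely $\Gamma$-converges in measure to a functional of the same form, with integrands $\fh$ and $\gh$ independent of $x$ and given by minimum problems on large cubes. Their argument starts with a compactness theorem in a class of abstract functionals. The volume and jump parts of the limit are represented by adding $\delta|Du|$, applying the global method of \cite{BFM}, and letting $\delta\to0^+$. Further classes of functionals are then introduced to identify the Cantor part. Each of these steps relies on averages of smooth truncations, whose errors have to be followed to the end.

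We prove the same theorem, under the same hypotheses and with the same cell formulas, without these steps (Theorem \ref{thm:main}). The deterministic criterion for $\Gamma$-convergence in \cite[Theorem 9.1]{DD} is obtained on the way (Theorem \ref{thm:det} and Proposition \ref{prop:constraint}). The proof rests on three observations.

First, creating a jump costs at most a constant times its size. Functions can therefore be glued along the boundary of a box, and truncated by cutting along a level set. The second operation does not depend on the dimension of the target, and it is the only truncation for which we need a uniform energy estimate (Lemma \ref{lem:trunc}).

Second, the resulting estimate for an affine boundary datum of slope $\xi$ on a box $Q$ is uniform in $\xi$, provided that $(1+|\xi|)\diam Q$ is small. At a Cantor point the slopes diverge, but this product tends to zero. Hence the Cantor part is governed by the same estimate as the volume part.

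Third, almost all the energy of a $BV$ function $u$ is contained in finitely many disjoint small boxes, on whose boundaries $u$ is close to an affine function or to a step function (Proposition \ref{prop:cover}). Comparing a given sequence with the minimisers on these boxes gives the lower bound. Inserting the minimisers into $u$ gives the upper bound.

Besides the standard theory of $BV$ and the basic properties of $GBV_\star$ needed to define $E_\e$, we use only Alberti's rank-one theorem, the subadditive ergodic theorem, and the measurable projection theorem. The results of \cite{DD} on abstract classes of functionals, including the membership of the limit in one of them, are neither used nor reproved. Our argument also shows that the $L^\infty$ constraint in the cell formula for $\fh$, and the additional limit attached to it, can be removed, and that the monotonicity condition (g6) plays no role in the $\Gamma$-convergence.

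The homogenisation of free-discontinuity functionals goes back to Braides, Defranceschi, and Vitali \cite{BDV}. Cagnetti, Dal Maso, Scardia, and Zeppieri treated random integrands in \cite{CDSZ19}, and energies with linear growth in $BV$ in \cite{CDSZ22}. Bounded cohesive terms were studied for $k=1$ by Dal Maso and Toader \cite{DT24a,DT24b}, and the scheme of \cite{DD} was adapted to $BD$ in \cite{DD26}. In their work on the relaxation of structured deformations \cite{DF}, Donati and Friedrich represent the volume and jump parts of abstract functionals on $GBV_\star$ without the perturbation $\delta|Du|$, and observe that the truncation property of \cite{DD} is not needed for that step.

Several of our tools are borrowed. The use of Dirichlet problems on a Vitali covering, their continuity in the boundary datum, and the use of flat boxes at Cantor points come from Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM}; see also \cite{ADM,FM} for the blow-up at Cantor points and \cite{AHM} for $\Gamma$-limits in Sobolev spaces. We apply these ideas to $E_\e$ itself, rather than to a limit functional. Selecting level sets by the coarea formula is a familiar device (see, e.g., \cite{Fri}), and so is averaging over a logarithmic range of heights (see \cite{BBBF}). The two auxiliary functionals in the cell formulas are those of \cite{CDSZ22,DT24b,DD}. The probabilistic part is a condensed version of the arguments of \cite{DM,ACR,CDSZ19,CDSZ22}, which we include in full.

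Section \ref{sec:not} contains the notation and Section \ref{sec:int} the hypotheses on the integrands. The estimates for minimum problems are proved in Section \ref{sec:min}, and the covering result in Section \ref{sec:cover}. The homogenisation theorems are stated and proved in Section \ref{sec:hom}.

\section{Notation and preliminaries}\label{sec:not}

The integers $d,k\ge1$ are fixed. For functions of bounded variation we refer to \cite{AFP}.
\begin{enumerate}
\item[(a)] $|\cdot|$ is the Euclidean or Frobenius norm, $|\cdot|_\infty$ is the maximum norm of $\Rk$, and $\xi_i$ is the $i$-th row of $\xi\in\Rkd$. For $a\in\Rk$ and $m>0$, the vector $a^{(m)}$ has components $(a_i\land m)\lor(-m)$. For $B\subset\Rd$ we write $|B|:=\Ld(B)$.

\item[(b)] A \emph{box} is a bounded open rectangle of $\Rd$, in any orientation. We set $Q(x,\rho):=x+(-\frac\rho2,\frac\rho2)^d$. We fix a Borel map $\Sd\ni\nu\mapsto R_\nu\in O(d)$ with $R_\nu e_d=\nu$ and $R_{-\nu}Q(0,1)=R_\nu Q(0,1)$, for instance that of \cite{DD}. For $\lambda\ge1$ we set
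\[
Q^\lambda_\nu(x,\rho):=x+R_\nu\big((-\tfrac{\lambda\rho}2,\tfrac{\lambda\rho}2)^{d-1}\times(-\tfrac\rho2,\tfrac\rho2)\big),\qquad Q_\nu(x,\rho):=Q^1_\nu(x,\rho).
\]

\item[(c)] $\ell_\xi(y):=\xi y$. The step function $u_{x,\zeta,\nu}$ equals $\zeta$ on $\{y:(y-x)\cdot\nu\ge0\}$ and $0$ elsewhere.

\item[(d)] $A$ always denotes a bounded open subset of $\Rd$. The space $L^0(A;\Rk)$ of measurable functions carries the distance $\int_A|u-v|\land1\,dx$ of convergence in measure. Our functionals depend only on $u|_A$, so $\Gamma$-convergence in $L^0(A;\Rk)$ and in $L^0(\Rd;\Rk)$ are equivalent.

\item[(e)] For $u\in BV(A;\Rk)$ the symbols $\nabla u$, $D^cu$, $J_u$, $\nu_u$, $u^\pm$, and $[u]=u^+-u^-$ have their usual meaning. Where the approximate limit $\tilde u$ exists we set $u^\pm:=\tilde u$. For a Borel set $B\subset A$ let
\[
V(u,B):=\int_B|\nabla u|\,dx+|D^cu|(B)+\int_{J_u\cap B}|[u]|\land1\,d\hd.
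\]
This quantity is subadditive in $u$. By the chain rule,
\begin{equation}\label{eq:chain}
|D(T\circ u)|\le V(u,\cdot)\quad\text{if $T\colon\Rk\to\R$ is $1$-Lipschitz and $\sup T-\inf T\le1$}.
\end{equation}

\item[(f)] Values on the boundary of a box $Q$ are inner traces. $BV_0(Q)$ is the space of all $z\in BV(\Rd;\Rk)$ which vanish outside $Q$ and satisfy $|Dz|(\partial Q)=0$, that is, have zero trace. We use the Gauss--Green formula $Du(Q)=\int_{\partial Q}u\otimes n_Q\,d\hd$ and the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
\int_Q|\varphi|\,dx\le\diam Q\;|D\varphi|(\Rd)\quad\text{for $\varphi\in BV(\Rd)$ vanishing outside $Q$}.
\end{equation}

\item[(g)] Let $u,v\in BV(A;\Rk)$ and let $U$ have finite perimeter. Suppose that the difference between the inner trace of $u$ and the outer trace of $v$ is integrable on $A\cap\partial^*U$. Then $u\chi_U+v\chi_{A\setminus U}$ belongs to $BV(A;\Rk)$. Its derivative is $Du$ on the set where $U$ has density $1$, is $Dv$ on the set where $U$ has density $0$, and on $\partial^*U$ is a jump by that difference \cite[Theorem 3.84]{AFP}.
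\end{enumerate}

\begin{definition}
A function $u\in L^0(A;\Rk)$ belongs to $GBV_\star(A;\Rk)$ if $u^{(m)}\in BV(A;\Rk)$ for all $m>0$ and $\sup_mV(u^{(m)},A)<+\infty$.
\end{definition}

The objects in (e) are defined also for $u\in GBV_\star(A;\Rk)$, see \cite{DT22} and \cite[Sections 2 and 3]{Don}, and have the following properties. The measure $V(u,\cdot)$ is finite and vanishes on $\hd$-negligible sets. As $M\to+\infty$, the sets
\[
A_M(u):=\{x\in A:\ u^\pm(x)\text{ exist and }|u^\pm(x)|_\infty<M\}
\]
increase to $A$, up to an $\hd$-negligible set. For $m\ge M$ we have $A_M(u^{(m)})=A_M(u)$, and on this set $u$ and $u^{(m)}$ have the same approximate gradient, Cantor part, and jumps. Finally, $V(u^{(m)},\cdot)\le V(u,\cdot)$.

The next lemma is known (see \cite{DT22,Don}), and its proof is short.

\begin{lemma}\label{lem:closure}
If $u_n\in BV(A;\Rk)$ converge a.e.\ to $u\in L^0(A;\Rk)$ and $\sup_nV(u_n,A)<+\infty$, then $u\in GBV_\star(A;\Rk)$.
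\end{lemma}
\begin{proof}
We may assume that $V(u_n,\cdot)$ converges weakly$^*$ in $A$ to a finite measure $\mu_0$. Let $T_a(t):=(t\lor a)\land(a+1)$ and let $u_i$ be a component of $u$. By \eqref{eq:chain} and the lower semicontinuity of the variation, $T_a(u_i)\in BV(A)$ and $|DT_a(u_i)|\le\mu_0$ for all $a\in\R$. Up to a constant, $v:=u_i^{(m)}$ is a truncation of a finite sum of such functions. Hence $v\in BV(A)$, and also $|DT_a(v)|\le\mu_0$. Now $|Dv|=|DT_a(v)|$ on $\{a<\tilde v<a+1\}$, while $|[v]|\land1=\sup_{a\in\Q}|[T_a(v)]|$ on $J_v$. Therefore $V(v,\cdot)\le\mu_0$, and $V(u^{(m)},A)\le k\mu_0(A)$ for every $m$.
\end{proof}

\section{Volume and surface integrands}\label{sec:int}

The hypotheses are those of \cite{DD}. We fix $\alpha\in(0,1)$ and constants with
\[
0<c_1\le1\le c_3\le c_5,\qquad c_2,c_4\ge0,\qquad c_6\ge(c_3/c_1)k^{3/2},\qquad c_7>0.
\]
We also fix continuous functions $\sigma,\vartheta\colon[0,+\infty)\to[0,+\infty)$ vanishing at $0$, with $\vartheta$ non-decreasing. (In \cite{DD} the modulus $\sigma$ is called $\tau$, and both moduli are subject to further bounds which we do not need.) The letter $C$ denotes constants depending only on $d,k,c_1,\dots,c_7$.

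\begin{definition}
$\mathcal F^\alpha$ is the class of functions $f\colon\Rd\times\Rkd\to[0,+\infty)$ such that
\begin{itemize}
\item[(f1)] $f$ is a Borel function;
\item[(f2)] $f(x,\xi)\ge c_1\sum_i|\xi_i|-c_2$;
\item[(f3)] $f(x,\xi)\le c_3\sum_i|\xi_i|+c_4$;
\item[(f4)] $|f(x,\xi)-f(x,\xi')|\le c_5|\xi-\xi'|$;
\item[(f5)] for a.e.\ $x$, all $\xi$, and all $s,t>0$,
\[
\Big|\frac{f(x,s\xi)}s-\frac{f(x,t\xi)}t\Big|\le\frac{c_7}s\big(f(x,s\xi)^{1-\alpha}+1\big)+\frac{c_7}t\big(f(x,t\xi)^{1-\alpha}+1\big).
\]
\end{itemize}
\end{definition}

\begin{definition}
$\mathcal G$ is the class of functions $g\colon\Rd\times\Rk\times\Sd\to[0,+\infty)$ such that
\begin{itemize}
\item[(g1)] $g$ is a Borel function;
\item[(g2)] $g(x,\zeta,\nu)\ge c_1\sum_i(|\zeta_i|\land1)$;
\item[(g3)] $g(x,\zeta,\nu)\le c_3\sum_i(|\zeta_i|\land1)$;
\item[(g4)] $|g(x,\zeta,\nu)-g(x,\zeta',\nu)|\le\sigma(|\zeta-\zeta'|)$;
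\item[(g5)] $g(x,-\zeta,-\nu)=g(x,\zeta,\nu)$;
\item[(g6)] $g(x,\zeta,\nu)\le g(x,\zeta',\nu)$ whenever $c_6k|\zeta|\le|\zeta'|$.
\end{itemize}
$\mathcal G^\vartheta$ consists of those $g\in\mathcal G$ which satisfy, for all $s,t>0$,
\[
\Big|\frac{g(x,s\zeta,\nu)}s-\frac{g(x,t\zeta,\nu)}t\Big|\le\vartheta(s|\zeta|)\frac{g(x,s\zeta,\nu)}s+\vartheta(t|\zeta|)\frac{g(x,t\zeta,\nu)}t.
\]
\end{definition}

For $f\in\mathcal F^\alpha$ and $g\in\mathcal G^\vartheta$ we set
\[
f^\infty(x,\xi):=\limsup_{t\to+\infty}\frac{f(x,t\xi)}t,\qquad g^0(x,\zeta,\nu):=\lim_{t\to0^+}\frac{g(x,t\zeta,\nu)}t.
\]
By the Cauchy criterion the second limit exists, and the first one is a limit wherever (f5) holds. Taking $s=1$ in the definitions we find
\begin{equation}\label{eq:asympt}
|f-f^\infty|\le c_7(f^{1-\alpha}+1)\ \text{ for a.e.\ }x,\qquad|g-g^0|\le\vartheta(|\zeta|)\,g.
\end{equation}
Both $f^\infty$ and $g^0$ are positively $1$-homogeneous. The function $f^\infty$ satisfies (f1)--(f4) with $c_2=c_4=0$. The function $g^0$ satisfies (g1), (g5), and $c_1\sum_i|\zeta_i|\le g^0\le c_3\sum_i|\zeta_i|$.

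\begin{definition}
For $u\in GBV_\star(A;\Rk)$ and a Borel set $B\subset A$ we set
\[
E^{f,g}(u,B):=\int_Bf(x,\nabla u)\,dx+\int_Bf^\infty\Big(x,\frac{dD^cu}{d|D^cu|}\Big)d|D^cu|+\int_{J_u\cap B}g(x,[u],\nu_u)\,d\hd,
\]
and $E^{f,g}(u,A):=+\infty$ for the remaining $u\in L^0(A;\Rk)$. The same notation is used with $f^\infty$ in place of $f$, or $g^0$ in place of $g$. A subscript $\e$ on an integrand means that $x$ is replaced by $x/\e$, and we write
\[
E_\e:=E^{f_\e,g_\e},\qquad H_\e:=E^{f_\e,g^0_\e},\qquad S_\e:=E^{f^\infty_\e,g_\e},\qquad H:=H_1,\qquad S:=S_1.
\]
\end{definition}

For $u\in BV(A;\Rk)$, each of these energies on $B$ depends only on the restriction of $Du$ to $B$. If $F=E^{f,g}$ with $f\in\mathcal F^\alpha$ and $g\in\mathcal G$, or if $F=S_\e$, then
\begin{gather}
c_1V(u,B)-c_2|B|\le F(u,B)\le C\big(V(u,B)+|B|\big),\label{eq:boundV}\\
c_1|Du|(B)-c_2|B|\le H_\e(u,B)\le C\big(|Du|(B)+|B|\big).\label{eq:boundH}
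\end{gather}
The bounds \eqref{eq:boundV} hold also for $u\in GBV_\star(A;\Rk)$. For such $u$ we have $F(u^{(m)},A_m(u))=F(u,A_m(u))$, and on $A\setminus A_m(u)$ both energies are bounded by $C(V(u,\cdot)+\Ld)$. Hence
\begin{equation}\label{eq:fixedtrunc}
\lim_{m\to+\infty}F(u^{(m)},A)=\lim_{m\to+\infty}F(u,A_m(u))=F(u,A).
\end{equation}

\section{Minimum problems on boxes}\label{sec:min}

We fix $f\in\mathcal F^\alpha$ and $g\in\mathcal G^\vartheta$. For $F\in\{E_\e,H_\e,S_\e\}$, a box $Q$, and $w\in BV(Q;\Rk)$ let
\[
m^F(w,Q):=\inf\{F(w+z,Q):z\in BV_0(Q)\},
\]
and let $m^F_t(w,Q)$ be the same infimum under the constraint $\|z\|_{L^\infty}\le t$. If $Q_1,\dots,Q_n\subset Q$ are disjoint boxes, a sum of functions $z_j\in BV_0(Q_j)$ belongs to $BV_0(Q)$. Therefore
\begin{equation}\label{eq:subadd}
m^F(w,Q)\le\sum_jm^F(w,Q_j)+F\Big(w,Q\setminus\bigcup_jQ_j\Big),
\end{equation}
and the same holds for $m^F_t$. We begin by cutting along the boundary of a box, as in \cite{BFM}.

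\begin{lemma}\label{lem:bdry}
Let $F\in\{E_\e,S_\e\}$ and $v,w\in BV(Q;\Rk)$. Then
\[
m^F(w,Q)\le F(v,Q)+C\int_{\partial Q}|v-w|\land1\,d\hd.
\]
Consequently, the same inequality holds with $m^F(v,Q)$ in place of $F(v,Q)$.
\end{lemma}
\begin{proof}
For $s\in(0,1)$ let $Q^s$ be the image of $Q$ under the dilation of ratio $s$ about its centre. We test with the function equal to $v$ on $Q^s$ and to $w$ on $Q\setminus Q^s$. Whenever $|Dw|(\partial Q^s)=0$, property (g) of Section \ref{sec:not} and (g3) give
\[
m^F(w,Q)\le F(v,Q)+F(w,Q\setminus Q^s)+C\int_{\partial Q^s}|v-w|\land1\,d\hd.
\]
As $s\to1^-$ the second term tends to $0$. The integral tends to the one on $\partial Q$, because the dilates of $|v-w|\land1$ converge strictly in $BV(Q)$, and traces are continuous under strict convergence \cite[Theorem 3.88]{AFP}.
\end{proof}

We now cut along a level set.

\begin{lemma}\label{lem:trunc}
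Let $Q$ be a box, $\xi\in\Rkd$, $h:=(1+|\xi|)\diam Q$, and $\Lambda>1$. Suppose that $F=H_\e$, or that $F=E_\e$ and $\Lambda h\le1$. Then
\[
m^F(\ell_\xi,Q)\le m^F_{\Lambda h}(\ell_\xi,Q)\le m^F(\ell_\xi,Q)+\frac C{\log\Lambda}(1+|\xi|)|Q|.
\]
\end{lemma}
\begin{proof}
Only the second inequality needs a proof. Set $K:=(1+|\xi|)|Q|$. It is enough to consider $z\in BV_0(Q)$ with $F(\ell_\xi+z,Q)\le F(\ell_\xi,Q)\le CK$. The function $\varphi:=|z|\land\Lambda h$ has zero trace and satisfies $|D\varphi|(\Rd)\le CK$. This follows from \eqref{eq:boundH} if $F=H_\e$, and from \eqref{eq:chain} and \eqref{eq:boundV} if $F=E_\e$. Let $U_t:=\{|z|>t\}$. By the coarea formula, the perimeters in $\Rd$ satisfy $\int_h^{\Lambda h}\Per(U_t)\,dt\le CK$. Since $\int_h^{\Lambda h}dt/t=\log\Lambda$, there is $t\in(h,\Lambda h)$ with
\[
t\Per(U_t)\le CK/\log\Lambda.
\]
By \eqref{eq:poinc} we also have $(1+|\xi|)|U_t|\le h\Per(U_t)\le t\Per(U_t)$.

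Let $z':=z\chi_{\Rd\setminus U_t}$. Then $|z'|\le|z|\land t$, so $z'\in BV_0(Q)$ and its jumps on $\partial^*U_t$ are at most $t$. Property (g) of Section \ref{sec:not} gives
\[
F(\ell_\xi+z',Q)\le F(\ell_\xi+z,Q)+C(1+|\xi|)|U_t|+Ct\Per(U_t)\le F(\ell_\xi+z,Q)+\frac{CK}{\log\Lambda}.\qedhere
\]
\end{proof}

On small boxes, $E_\e$ can thus be replaced by $H_\e$ or by $S_\e$, according to the boundary datum.

\begin{lemma}\label{lem:compare}
There is a function $\varpi$, with $\varpi(h)\to0$ as $h\to0^+$, such that for every $\e>0$
\begin{align}
|m^{E_\e}(\ell_\xi,Q)-m^{H_\e}(\ell_\xi,Q)|&\le\varpi(h)(1+|\xi|)|Q|&&\text{if }h:=(1+|\xi|)\diam Q<1,\label{eq:compH}\\
|m^{E_\e}(u_{x,\zeta,\nu},Q)-m^{S_\e}(u_{x,\zeta,\nu},Q)|&\le C\rho^{d-1+\alpha}&&\text{if }Q=Q_\nu(x,\rho),\ \rho\le1.\label{eq:compS}
\end{align}
\end{lemma}
\begin{proof}
Let $K:=(1+|\xi|)|Q|$. In both problems $m^{E_\e}_{\sqrt h}(\ell_\xi,Q)$ and $m^{H_\e}_{\sqrt h}(\ell_\xi,Q)$ we need only consider competitors $v$ with $V(v,Q)\le CK$. Their jumps are at most $2\sqrt h$, so \eqref{eq:asympt} gives $|E_\e(v,Q)-H_\e(v,Q)|\le C\vartheta(2\sqrt h)K$. Lemma \ref{lem:trunc} with $\Lambda=h^{-1/2}$ now yields \eqref{eq:compH}, with $\varpi(h):=C\big(\vartheta(2\sqrt h)+1/|\log h|\big)$.

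In both problems in \eqref{eq:compS} we need only consider competitors with $V(v,Q)\le C\rho^{d-1}$. For them, \eqref{eq:asympt} and H\"older's inequality give
\[
|E_\e(v,Q)-S_\e(v,Q)|\le c_7\rho^{d\alpha}(C\rho^{d-1})^{1-\alpha}+c_7\rho^d\le C\rho^{d-1+\alpha}.\qedhere
\]
\end{proof}

The surface problem is stable under small changes of its parameters. For $R\in O(d)$ we set
\[
\phi_r(y,\zeta,R):=r^{1-d}\,m^S\big(u_{y,\zeta,Re_d},\,y+RQ(0,r)\big)\in[0,C].
\]

\begin{lemma}\label{lem:stab}
Let $0<\delta\le\frac12$, $(1+\delta)r\le r'\le(1+2\delta)r$, and $|y-y'|+\sqrt d\,r|R-R'|\le\delta r/4$. Then
\[
\phi_{r'}(y',\zeta',R')\le\phi_r(y,\zeta,R)+C\delta+\sigma(|\zeta-\zeta'|).
\]
\end{lemma}
\begin{proof}
Adding $u_{y,\zeta'-\zeta,Re_d}$ to a competitor changes only its jump on one hyperplane. So (g4) gives
\begin{equation}\label{eq:zeta}
|\phi_r(y,\zeta',R)-\phi_r(y,\zeta,R)|\le\sigma(|\zeta-\zeta'|),
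\end{equation}
and we may assume $\zeta'=\zeta$. Let $Q,Q'$ be the two cubes and $w,w'$ the two step functions. On the closures of $Q$ and of $y'+R'Q(0,r)$, the coordinate maps $R^T(\cdot-y)$ and $(R')^T(\cdot-y')$ differ by at most $\delta r/4$. Hence $y'+R'Q(0,(1-\delta)r)\subset Q\subset Q'$, and $w=w'$ at all points of $\overline Q$ at distance greater than $\delta r/4$ from the hyperplane on which $w$ jumps. Since $f^\infty(x,0)=0$, \eqref{eq:subadd} and Lemma \ref{lem:bdry} give
\[
m^S(w',Q')\le m^S(w,Q)+C\int_{\partial Q}|w-w'|\land1\,d\hd+S(w',Q'\setminus Q)\le m^S(w,Q)+C\delta r^{d-1}.\qedhere
\]
\end{proof}

We say that $(f,g)$ \emph{has cell limits} if, for all $x\in\Rd$, $\xi\in\Rkd$, $\zeta\in\Rk$, and $\nu\in\Sd$, the limits
\begin{align}
\fh(\xi)&:=\lim_{r\to+\infty}\frac{m^{H}(\ell_\xi,Q(rx,r))}{r^d},\label{eq:fhom}\\
\gh(\zeta,\nu)&:=\lim_{r\to+\infty}\frac{m^{S}(u_{rx,\zeta,\nu},Q_\nu(rx,r))}{r^{d-1}}\label{eq:ghom}
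\end{align}
exist and do not depend on $x$. In \cite{DD} the volume integrand is defined instead as $\lim_{j}\lim_{r}r^{-d}m^H_{\beta_jr}(\ell_\xi,Q(rx,r))$, for a particular sequence $\beta_j\to+\infty$ depending on $\xi$. The two definitions are equivalent.

\begin{proposition}\label{prop:constraint}
Let $\xi\in\Rkd$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the limit \eqref{eq:fhom} exists for all $x$ and does not depend on $x$;
\item[(ii)] for each $\beta$ in some sequence tending to $+\infty$, the limit of $r^{-d}m^H_{\beta r}(\ell_\xi,Q(rx,r))$ as $r\to+\infty$ exists for all $x$ and does not depend on $x$.
\end{itemize}
If they hold, the limit in \textup{(ii)} exists and equals $\fh(\xi)$ for every $\beta>0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:trunc}, for large $\beta$ and for every cube $Q$ of side $r$ we have
\[
0\le m^H_{\beta r}(\ell_\xi,Q)-m^H(\ell_\xi,Q)\le\eta(\beta)r^d,
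\]
where $\eta(\beta)$ depends only on $\beta$ and $\xi$, and tends to $0$ as $\beta\to+\infty$. Hence (ii) implies (i). Assume (i), fix $\beta>0$, and divide $Q(rx,r)$ into $n^d$ cubes of side $r/n$. Since $\beta r=(n\beta)(r/n)$, the constrained version of \eqref{eq:subadd} gives
\[
\limsup_{r\to+\infty}r^{-d}m^H_{\beta r}(\ell_\xi,Q(rx,r))\le\fh(\xi)+\eta(n\beta).
\]
We conclude by letting $n\to+\infty$ and recalling that $m^H\le m^H_{\beta r}$.
\end{proof}

\begin{proposition}\label{prop:class}
If $(f,g)$ has cell limits, then $\fh\in\mathcal F^\alpha$ and $\gh\in\mathcal G$.
\end{proposition}
\begin{proof}
Testing with the boundary datum gives (f3) and (g3). Adding a linear function to the competitors gives (f4), and hence (f1). Condition (g4) follows from \eqref{eq:zeta}, and (g5) from the identity $u_{x,-\zeta,-\nu}=u_{x,\zeta,\nu}-\zeta$, valid a.e. By Lemma \ref{lem:stab}, $\gh(\zeta,\nu)$ is a uniformly continuous function of $(\zeta,R_\nu)$, which gives (g1).

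For (f2) and (g2), let $v$ be a competitor in the respective problem on a cube $Q$ of side $r$. The Gauss--Green formula and \eqref{eq:chain} give
\begin{gather*}
H(v,Q)+c_2r^d\ge c_1\sum_i|Dv_i|(Q)\ge c_1\sum_i|\xi_i|\,r^d,\\
S(v,Q)\ge c_1\sum_iV(v_i,Q)\ge c_1\sum_i|D(|v_i|\land1)|(Q)\ge c_1\sum_i(|\zeta_i|\land1)\,r^{d-1}.
\end{gather*}

For (g6), let $c_6k|\zeta|\le|\zeta'|$ and $\zeta'\ne0$. The matrix $L:=\zeta\otimes\zeta'/|\zeta'|^2$ maps $\zeta'$ to $\zeta$ and has norm at most $1/(c_6k)$. Hence $g(x,L\,\cdot,\nu)\le g(x,\cdot,\nu)$ by (g6), and $f^\infty(x,L\xi)\le c_1|\xi|\le f^\infty(x,\xi)$ by the choice of $c_6$. So $S(Lv,Q)\le S(v,Q)$ for all $v$, and $\gh(\zeta,\nu)\le\gh(\zeta',\nu)$.

It remains to prove (f5). For $a\ge0$ let $\pi_\pm(a):=\big(a\pm c_7(a^{1-\alpha}+1)\big)\lor0$. Both functions are continuous and non-decreasing; for $\pi_-$ this holds because the expression in brackets is convex and negative at $0$. The singular terms of $H$ are non-negative and $1$-homogeneous. So, integrating (f5) for $f$ and using Jensen's inequality, we get
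\[
\frac1s\,\pi_-\Big(\frac{H(sv,Q)}{|Q|}\Big)\le\frac1t\,\pi_+\Big(\frac{H(tv,Q)}{|Q|}\Big)\qquad\text{for all }v\in BV(Q;\Rk).
\]
Taking the infimum over $v\in\ell_\xi+BV_0(Q)$ and then the limit \eqref{eq:fhom}, we obtain $\pi_-(\fh(s\xi))/s\le\pi_+(\fh(t\xi))/t$. Together with the inequality obtained by exchanging $s$ and $t$, this is (f5).
\end{proof}

The next proposition contains all the information on the minimum values of $E_\e$ that the covering argument requires.

\begin{proposition}\label{prop:local}
Assume that $(f,g)$ has cell limits. If $w$ is affine with gradient $\xi$, and $Q$ is a box with $h:=(1+|\xi|)\diam Q<1$, then
\begin{equation}\label{eq:locaff}
\limsup_{\e\to0^+}\big|m^{E_\e}(w,Q)-\fh(\xi)|Q|\big|\le\varpi(h)(1+|\xi|)|Q|.
\end{equation}
If $w-u_{x,\zeta,\nu}$ is constant and $\rho\le1$, then
\begin{equation}\label{eq:locjump}
\limsup_{\e\to0^+}\big|m^{E_\e}(w,Q_\nu(x,\rho))-\gh(\zeta,\nu)\rho^{d-1}\big|\le C\rho^{d-1+\alpha}.
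\end{equation}
\end{proposition}
\begin{proof}
Additive constants in $w$ are irrelevant. By the homogeneity of $g^0$ and $f^\infty$, the substitutions $v(y)=u(\e y)/\e$ and $v(y)=u(\e y)$ give, respectively,
\[
m^{H_\e}(\ell_\xi,Q)=\e^dm^H(\ell_\xi,Q/\e),\qquad m^{S_\e}(u_{x,\zeta,\nu},Q)=\e^{d-1}m^S(u_{x/\e,\zeta,\nu},Q/\e).
\]
Thus \eqref{eq:locjump} follows from \eqref{eq:ghom} and \eqref{eq:compS}.

By \eqref{eq:fhom}, $m^{H_\e}(\ell_\xi,Q)\to\fh(\xi)|Q|$ for cubes parallel to the axes. This extends to every box $Q$ by \eqref{eq:subadd}. For the upper bound, fill $Q$ up to a set of small measure with finitely many such cubes. For the lower bound, enclose $Q$ in one such cube $Q_0$, fill $Q_0\setminus\overline Q$ in the same way, and apply \eqref{eq:subadd} in $Q_0$. Now \eqref{eq:locaff} follows from \eqref{eq:compH}.
\end{proof}

\section{A covering result}\label{sec:cover}

In this section we assume that $(f,g)$ has cell limits, and we write $\Eh:=E^{\fh,\gh}$.

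\begin{proposition}\label{prop:cover}
Let $u\in BV(A;\Rk)$ and let $\mu:=\Ld+|Du|$ on $A$. Let $N\subset\Rd$ be $\Ld$-negligible, $M>0$, and $\eta\in(0,1)$. Then there is a finite family of disjoint boxes $Q\subset\subset A$, covering $A_M(u)$ up to a set of $\mu$-measure less than $\eta$, with the following properties. For each of them we have $\diam Q<\eta$ and $\mu(\partial Q)=\hd(N\cap\partial Q)=0$, and there is $w\in BV(Q;\Rk)$, with $|w|_\infty\le M$ on $Q$, such that
\begin{gather}
\int_{\partial Q}|u-w|\,d\hd\le\eta\mu(Q),\label{eq:good1}\\
\limsup_{\e\to0^+}\big|m^{E_\e}(w,Q)-\Eh(u,Q)\big|\le\eta\mu(Q).\label{eq:good2}
\end{gather}
\end{proposition}

\begin{proof}
Call \emph{good} a box $Q\subset\subset A$ with the listed properties. We construct arbitrarily small good boxes centred at $\mu$-a.e.\ $x\in A_M(u)$, and then select a finite family. We fix $\lambda\ge1$, to be chosen in terms of $\eta$, and set $\kappa:=4\sqrt d\lambda$.

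\smallskip\noindent\emph{Step 1: choice of the scale.}
For every $x\in A$ there is a sequence $\rho\to0^+$ along which
\begin{equation}\label{eq:doubling}
\mu(B_{\kappa\rho}(x))\le(2\kappa)^{d+1}\mu(B_{\rho/2}(x)).
\end{equation}
Otherwise, iteration would give $\mu(B_r(x))=O(r^{d+1})$, contradicting $\mu\ge\Ld$. The symbol $o(\cdot)$ will refer to this sequence, with $x$ and $\lambda$ fixed.

Let $p$ and $q$ be the densities of $Du$ and $\Eh(u,\cdot)$ with respect to $\mu$, and let $x$ be a Lebesgue point of both. In each of the three cases below we consider boxes $Q_s$, equal either to $Q_\nu(x,s)$ or to $Q^\lambda_\nu(x,s)$ for some $\nu$. Since $B_{\rho/2}(x)\subset Q_\rho\subset Q_{2\rho}\subset B_{\kappa\rho}(x)$, \eqref{eq:doubling} gives
\begin{equation}\label{eq:leb}
\int_{Q_{2\rho}}\big(|p-p(x)|+|q-q(x)|\big)\,d\mu=o(\mu(Q_\rho)).
\end{equation}
In each case we shall also find a $BV$ function $\psi$ such that
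\begin{equation}\label{eq:profile}
\int_{Q_{2\rho}}|u-\psi|\,dy=o(\rho\,\mu(Q_\rho)).
\end{equation}
Then, by Fubini's theorem, there is $s\in(\rho,2\rho)$ such that $Q:=Q_s$ satisfies $\mu(\partial Q)=\hd(N\cap\partial Q)=0$ and
\begin{equation}\label{eq:slice}
\int_{\partial Q}|u-\psi|\,d\hd=o(\mu(Q)).
\end{equation}
By \eqref{eq:leb} we have moreover
\begin{equation}\label{eq:dens}
Du(Q)=(p(x)+o(1))\mu(Q),\qquad\Eh(u,Q)=(q(x)+o(1))\mu(Q).
\end{equation}

\smallskip\noindent\emph{Step 2: volume points and jump points.}
For $\Ld$-a.e.\ $x\in A_M(u)$ we take $Q_s:=Q_{e_d}(x,s)$, $\xi:=\nabla u(x)$, and $\psi(y):=\tilde u(x)+\xi(y-x)$. Here $\mu(Q_s)/|Q_s|\to1+|\xi|$ and $q(x)=\fh(\xi)/(1+|\xi|)$. Condition \eqref{eq:profile} is the approximate differentiability of $u$ in the $L^1$ sense \cite[Theorem 3.83]{AFP}. By \eqref{eq:slice}, \eqref{eq:dens}, and \eqref{eq:locaff}, the box $Q$ is good for small $\rho$, with $w:=\psi$.

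For $\hd$-a.e.\ $x\in J_u\cap A_M(u)$ we take $\nu:=\nu_u(x)$, $\zeta:=[u](x)$, $Q_s:=Q_\nu(x,s)$, and $\psi:=u^-(x)+u_{x,\zeta,\nu}$. Here $\mu(Q_s)/s^{d-1}\to|\zeta|$, by the rectifiability of $J_u$, and $q(x)=\gh(\zeta,\nu)/|\zeta|$. Condition \eqref{eq:profile} follows from the definition of approximate jump point. By \eqref{eq:slice}, \eqref{eq:dens}, and \eqref{eq:locjump}, the box $Q$ is good for small $\rho$, again with $w:=\psi$.

\smallskip\noindent\emph{Step 3: Cantor points.}
For $|D^cu|$-a.e.\ $x\in A_M(u)$ the approximate limit $\tilde u(x)$ exists, $q(x)=\fh^\infty(p(x))$, and
\begin{equation}\label{eq:cantor}
\mu(B_r(x))/r^d\to+\infty,\qquad\mu(B_r(x))/r^{d-1}\to0\qquad\text{as }r\to0^+
\end{equation}
(see \cite[Proposition 3.92 and Theorem 2.56]{AFP}). By Alberti's rank-one theorem \cite{Alb}, we may also assume that $p(x)=a\otimes\nu$ for two unit vectors $a$ and $\nu$. We take $Q_s:=Q^\lambda_\nu(x,s)$ and use coordinates $(y',y_d)$ in which $x=0$, $\nu=e_d$, and $Q_s=Q'_s\times I_s$, with $I_s:=(-s/2,s/2)$.

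Let $\psi=\psi(y_d)$ be the mean value of $u(\cdot,y_d)$ on $Q'_\rho$. The first $d-1$ columns of $p(x)$ vanish, so the Poincar\'e inequality in the variables $y'$ gives
\[
\int_{Q_{2\rho}}|u-\psi|\,dy\le C\lambda\rho\,|D_{y'}u|(Q_{2\rho})\le C\lambda\rho\int_{Q_{2\rho}}|p-p(x)|\,d\mu.
\]
By \eqref{eq:leb} this proves \eqref{eq:profile}. Let $Q=Q_s$ be the box given by Step 1, and let $w$ be the affine function of $y_d$ with the same traces as $\psi$ at the endpoints of $I_s$. On $I_s$, both $\psi$ and $w$ take their values in a closed convex set of diameter at most
\[
\Delta:=|D\psi|(I_s)\le\frac{|Du|(Q'_\rho\times I_s)}{(\lambda\rho)^{d-1}}\le\frac{\mu(Q)}{(\lambda\rho)^{d-1}}=o(1).
\]
This set contains the mean value of $u$ on $Q_\rho$, which tends to $\tilde u(x)$. Hence $|w|_\infty\le M$ on $Q$ for small $\rho$. The functions $\psi$ and $w$ agree on the two faces orthogonal to $\nu$, and the other faces have total area $2(d-1)(\lambda s)^{d-1}/\lambda$. As $s<2\rho$, \eqref{eq:slice} gives
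\begin{equation}\label{eq:cantor1}
\int_{\partial Q}|u-w|\,d\hd\le\Big(\frac C\lambda+o(1)\Big)\mu(Q).
\end{equation}

Let $\xi:=\nabla w$ and $t:=\mu(Q)/|Q|$. By \eqref{eq:cantor}, $t\to+\infty$ and $t\rho\to0$. The Gauss--Green formula for $u-w$, together with \eqref{eq:cantor1} and \eqref{eq:dens}, gives
\[
|\xi/t-p(x)|\le C/\lambda+o(1).
\]
In particular $(1+|\xi|)|Q|\le C\mu(Q)$ and $(1+|\xi|)\diam Q\to0$, so the right-hand side of \eqref{eq:locaff} is $o(\mu(Q))$. Moreover, $\fh(\xi)|Q|=\mu(Q)\fh(\xi)/t$. Since $\fh\in\mathcal F^\alpha$, we have $\fh(tp(x))/t\to\fh^\infty(p(x))=q(x)$, and (f4) gives $|\fh(\xi)/t-q(x)|\le C/\lambda+o(1)$. By \eqref{eq:dens} we conclude that
\begin{equation}\label{eq:cantor2}
\limsup_{\e\to0^+}\big|m^{E_\e}(w,Q)-\Eh(u,Q)\big|\le\Big(\frac C\lambda+o(1)\Big)\mu(Q).
\end{equation}
The constant $C$ in \eqref{eq:cantor1} and \eqref{eq:cantor2} does not depend on $\lambda$ or $x$. We choose $\lambda>C/\eta$. Then $Q$ is good for small $\rho$.

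\smallskip\noindent\emph{Step 4: selection of the boxes.}
This is Vitali's argument. We have found arbitrarily small good boxes centred at every point of a set $G$ with $\mu(A_M(u)\setminus G)=0$. They have bounded eccentricity. Since $2\diam Q\le\kappa\rho$, by \eqref{eq:doubling} they satisfy
\[
\mu(\widehat Q)\le(2\kappa)^{d+1}\mu(Q),
\]
where $\widehat Q$ is the ball concentric with $Q$ of radius $2\diam Q$. Among them we choose successively boxes $Q^1,Q^2,\dots$ with disjoint closures, each having at least half the diameter of any box still available. If the process stops, the closures cover $G$ and we are done, because the boundaries are $\mu$-negligible.

Otherwise $\diam Q^j\to0$. A point $x\in G$ outside the first $n$ closures is the centre of one of our boxes $Q$ whose closure misses them. There is a first $j>n$ such that the closures of $Q$ and $Q^j$ meet. Then $\diam Q\le2\diam Q^j$, so $x\in\widehat{Q^j}$. Therefore
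\[
\mu\Big(A_M(u)\setminus\bigcup_{j\le n}Q^j\Big)\le(2\kappa)^{d+1}\sum_{j>n}\mu(Q^j),
\]
and the right-hand side is less than $\eta$ for large $n$.
\end{proof}

\section{Homogenisation}\label{sec:hom}

We begin with the deterministic result.

\begin{theorem}\label{thm:det}
Let $f\in\mathcal F^\alpha$ and $g\in\mathcal G^\vartheta$, and assume that $(f,g)$ has cell limits. Then $\fh\in\mathcal F^\alpha$ and $\gh\in\mathcal G$. For every sequence $\e_n\to0^+$ and every bounded open set $A$, the functionals $E_{\e_n}(\cdot,A)$ $\Gamma$-converge to $E^{\fh,\gh}(\cdot,A)$ with respect to convergence in measure.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:class}. We write $E_n:=E_{\e_n}$.

\smallskip\noindent\emph{Lower bound.}
Let $u_n\to u$ in measure. Passing to a subsequence, we may assume that $u_n\to u$ a.e.\ and that the energies $E_n(u_n,A)$ are finite and converge to $L<+\infty$. By \eqref{eq:fixedtrunc} we may replace $u_n$ by $u_n^{(m_n)}$, with $m_n\to+\infty$ fast enough, and so assume that $u_n\in BV(A;\Rk)$. By \eqref{eq:boundV} and Lemma \ref{lem:closure}, $u\in GBV_\star(A;\Rk)$.

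Fix $M>0$, and let $v:=u^{(M+1)}$ and $\mu:=\Ld+|Dv|$. Let $N$ be a negligible set outside which $u_n\to u$, and $v$ and all $u_n$ coincide with their approximate limits. Let $Q_j$ and $w_j$ be the boxes and functions given by Proposition \ref{prop:cover} for $v$, $N$, $M$, and $\eta$. At $\hd$-a.e.\ point of $\partial Q_j$ the traces satisfy
\[
|u_n-w_j|\land1\ \longrightarrow\ |u-w_j|\land1\le|v-w_j|.
\]
The inequality holds because $|v|_\infty=M+1\ge|w_j|_\infty+1$ wherever $u\ne v$. By \eqref{eq:good2}, Lemma \ref{lem:bdry}, dominated convergence, and \eqref{eq:good1},
\[
\Eh(v,Q_j)\le\liminf_{n\to\infty}m^{E_n}(w_j,Q_j)+\eta\mu(Q_j)\le\liminf_{n\to\infty}E_n(u_n,Q_j)+C\eta\mu(Q_j).
\]
We sum over $j$ and use $\Eh(v,\cdot)\le C\mu$ on the part of $A_M(v)$ which is not covered. This gives
\[
\Eh(u,A_M(u))=\Eh(v,A_M(v))\le L+C\eta(\mu(A)+1).
\]
Letting first $\eta\to0^+$ and then $M\to+\infty$, we obtain $\Eh(u,A)\le L$.

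\smallskip\noindent\emph{Upper bound.}
The $\Gamma$-limsup is lower semicontinuous \cite[Proposition 6.8]{Dal}. By \eqref{eq:fixedtrunc} it is therefore enough to consider $u\in BV(A;\Rk)\cap L^\infty(A;\Rk)$. Let $\mu:=\Ld+|Du|$, and let $Q_j$ and $w_j$ be given by Proposition \ref{prop:cover} with $N=\emptyset$ and $M>\|u\|_{L^\infty}$. Then $\mu(A\setminus\bigcup_jQ_j)<\eta$. We choose $z_{n,j}\in BV_0(Q_j)$ with
\[
E_n(u+z_{n,j},Q_j)\le m^{E_n}(u,Q_j)+\eta|Q_j|,
\]
and set $u_n:=u+\sum_jz_{n,j}$. Lemma \ref{lem:bdry} and \eqref{eq:good1} give $m^{E_n}(u,Q_j)\le m^{E_n}(w_j,Q_j)+C\eta\mu(Q_j)$. Outside the boxes we have $Du_n=Du$, so \eqref{eq:good2} yields
\[
\limsup_{n\to\infty}E_n(u_n,A)\le\Eh(u,A)+C\eta(\mu(A)+1).
\]
Since $m^{E_n}(u,Q_j)\le C\mu(Q_j)$, \eqref{eq:boundV} gives $V(z_{n,j},Q_j)\le C\mu(Q_j)$. By \eqref{eq:chain} and \eqref{eq:poinc}, applied to $|z_{n,j}|\land1$, we have for every $n$
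\[
\int_A|u_n-u|\land1\,dx\le\sum_j\diam Q_j\;V(z_{n,j},Q_j)\le C\eta\mu(A).
\]
A diagonal argument as $\eta\to0^+$ produces a recovery sequence for $u$.
\end{proof}

It remains to show that stationary random integrands have cell limits almost surely. Let $(\Omega,\mathcal T,P)$ be a probability space and let $\widehat{\mathcal T}$ be the completion of $\mathcal T$. Let $(\tau_z)_{z\in\Z^d}$ be a group of measurable $P$-preserving bijections of $\Omega$. The group is \emph{ergodic} if all invariant sets in $\mathcal T$ have probability $0$ or $1$.

\begin{definition}
$\mathcal{SF}^\alpha$ and $\mathcal{SG}^\vartheta$ are the classes of functions $f(\omega,x,\xi)$ and $g(\omega,x,\zeta,\nu)$, measurable for the product of $\mathcal T$ with the Borel $\sigma$-algebra, such that $f(\omega)\in\mathcal F^\alpha$, $g(\omega)\in\mathcal G^\vartheta$, and
\[
f(\omega,x+z,\xi)=f(\tau_z\omega,x,\xi),\qquad g(\omega,x+z,\zeta,\nu)=g(\tau_z\omega,x,\zeta,\nu)
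\]
for all $\omega\in\Omega$, $z\in\Z^d$, and all values of the other variables.
\end{definition}

From now on $f\in\mathcal{SF}^\alpha$ and $g\in\mathcal{SG}^\vartheta$ are fixed. The functions $f^\infty$ and $g^0$ are then measurable and stationary too. We write $E_\e(\omega)$, $H(\omega)$, $S(\omega)$, and $\phi_r(\omega,\cdot)$ for the objects associated with $f(\omega)$ and $g(\omega)$. We use the subadditive ergodic theorem of Akcoglu and Krengel \cite{AK} in the following form (see \cite[Proposition 1]{DM} and \cite{LM}).

\begin{theorem}\label{thm:AK}
Let $n\ge1$ and let $(\tau_z)_{z\in\Z^n}$ be a group of $P$-preserving transformations. Let $\Phi(\omega,I)$ be defined for $\omega\in\Omega$ and for all rectangles $I=\prod_{i=1}^n[a_i,b_i)$. Assume that
\begin{itemize}
\item[(a)] $\Phi(\cdot,I)$ is $\widehat{\mathcal T}$-measurable;
\item[(b)] $\Phi(\omega,I+z)=\Phi(\tau_z\omega,I)$ for $z\in\Z^n$;
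\item[(c)] $\Phi(\omega,I)\le\sum_j\Phi(\omega,I_j)$ for every finite partition of $I$ into such rectangles;
\item[(d)] $0\le\Phi(\omega,I)\le c\,\mathcal L^n(I)$ for some constant $c$.
\end{itemize}
Then, for $P$-a.e.\ $\omega$, the limit of $r^{-n}\Phi(\omega,rx+[-\frac r2,\frac r2)^n)$ as $r\to+\infty$ exists for all $x\in\R^n$ and does not depend on $x$.
\end{theorem}

\begin{lemma}\label{lem:meas}
Let $F\in\{H,S\}$, let $Q$ be a box, and let $w\in BV(Q;\Rk)$. Then $\omega\mapsto m^{F(\omega)}(w,Q)$ is $\widehat{\mathcal T}$-measurable.
\end{lemma}
\begin{proof}
The variation on an open set is lower semicontinuous in $L^1$. So $X:=BV_0(Q)$, which is defined by $z=0$ outside $Q$ and $|Dz|(\Rd)=|Dz|(Q)<+\infty$, is a Borel subset of $L^1(\Rd;\Rk)$. For $z\in X$ let $v:=w+z$ and $\mu_z:=\Ld+|Dv|$ on $Q$. The map $z\mapsto\mu_z(U)$ is lower semicontinuous for $U$ open, and $z\mapsto\int\varphi\,dDv$ is continuous for $\varphi\in C^1_c(Q)$. By the monotone class theorem, $\mu_z$ and $Dv$ are Borel kernels. Hence
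\[
p(z,x):=\lim_{j\to\infty}\frac{Dv(B_{1/j}(x))}{\mu_z(B_{1/j}(x))},\qquad\Theta(z,x):=\lim_{j\to\infty}\frac{Dv(B_{1/j}(x))}{b\,j^{1-d}},
\]
set equal to $0$ where the limits do not exist, are Borel functions on $X\times Q$. Here $b$ is the measure of the unit ball of $\R^{d-1}$, with $b=1$ if $d=1$.

Up to $\mu_z$-negligible sets, the absolutely continuous part of $\mu_z$ is carried by $\{|p|<1\}$, where $\nabla v=p/(1-|p|)$ and $d\Ld/d\mu_z=1-|p|$. The Cantor part is carried by $\{|p|=1,\ \Theta=0\}$, where $p$ is the polar of $D^cv$. The jump part is carried by $\{\Theta\ne0\}$, where $\Theta=[v]\otimes\nu_v$. By (g5), the surface integrand is a measurable function of $(\omega,x,[v]\otimes\nu_v)$. Thus $F(\omega)(v,Q)$ is the integral with respect to $\mu_z$ of a jointly measurable function of $(\omega,z,x)$, and so it is $\mathcal T\otimes\mathcal B(X)$-measurable in $(\omega,z)$.

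The set $\{\omega:m^{F(\omega)}(w,Q)<t\}$ is therefore the projection on $\Omega$ of a set in $\mathcal T\otimes\mathcal B(X)$. Since $X$ is a Borel subset of a Polish space, such projections belong to $\widehat{\mathcal T}$ \cite[Theorem III.23]{CV}.
\end{proof}

For every $\omega\in\Omega$ we define
\[
\bar f(\omega,\xi):=\limsup_{r\to+\infty}r^{-d}m^{H(\omega)}(\ell_\xi,Q(0,r)),\qquad\gamma(\omega,\zeta,R):=\limsup_{r\to+\infty}\phi_r(\omega,0,\zeta,R).
\]
These functions are continuous in $\xi$ and in $(\zeta,R)$, by (f4) and Lemma \ref{lem:stab}. Replacing $\omega$ by $\tau_z\omega$ amounts to moving the centre of the cubes from $0$ to $z$. This does not change the upper limits, by \eqref{eq:subadd} applied to the inclusions $Q(z,r-2|z|)\subset Q(0,r)\subset Q(z,r+2|z|)$, and by Lemma \ref{lem:stab}, respectively. Hence $\bar f$ and $\gamma$ are invariant under $(\tau_z)$.

\begin{proposition}\label{prop:vol}
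For $P$-a.e.\ $\omega$ we have $r^{-d}m^{H(\omega)}(\ell_\xi,Q(rx,r))\to\bar f(\omega,\xi)$ as $r\to+\infty$, for all $x\in\Rd$ and $\xi\in\Rkd$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:meas}, stationarity, and \eqref{eq:subadd}, Theorem \ref{thm:AK} applies to $\Phi(\omega,I):=m^{H(\omega)}(\ell_\xi,I^\circ)$, where $I^\circ$ is the interior of $I$. This proves the claim for all $\xi\in\Q^{k\times d}$ on one set of probability $1$. It extends to all $\xi$ because the quotients are $c_5$-Lipschitz in $\xi$.
\end{proof}

\begin{proposition}\label{prop:surf}
For $P$-a.e.\ $\omega$ we have $\phi_r(\omega,rx,\zeta,R)\to\gamma(\omega,\zeta,R)$ as $r\to+\infty$, for all $x\in\Rd$, $\zeta\in\Rk$, and $R\in O(d)$.
\end{proposition}
\begin{proof}
In the first two steps $\zeta$ and $R$ are fixed, have rational entries, and are omitted from the notation.

\smallskip\noindent\emph{Step 1: the centre $x=0$.}
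If $d=1$, then $\phi_r(\omega,0)$ is non-increasing in $r$ by \eqref{eq:subadd}, so it converges. Let $d\ge2$, let $w:=u_{0,\zeta,Re_d}$, and let $L$ be a positive integer such that $LR$ has integer entries. For a rectangle $I\subset\R^{d-1}$ with longest side $l$ we set
\[
T(I):=LR\big(I^\circ\times(-\tfrac l2,\tfrac l2)\big),\qquad\Phi(\omega,I):=m^{S(\omega)}(w,T(I)).
\]
Then $\Phi$ satisfies the hypotheses of Theorem \ref{thm:AK} for the group $(\tau_{LR(z',0)})_{z'\in\Z^{d-1}}$. Indeed, (a) is Lemma \ref{lem:meas}, (b) holds because $w$ is invariant under the translations by $LR(z',0)$, and (d) follows by testing with $w$. Property (c) follows from \eqref{eq:subadd}, since the boxes $T(I_j)\subset T(I)$ are disjoint and cover $\hd$-almost all of $J_w\cap T(I)$, while $f^\infty(\omega,x,0)=0$. As $T([-\frac r2,\frac r2)^{d-1})=RQ(0,Lr)$, we conclude that $\phi_r(\omega,0)\to\gamma(\omega)$ almost surely. In particular, $\gamma$ is $\widehat{\mathcal T}$-measurable.

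\smallskip\noindent\emph{Step 2: arbitrary centres.}
Fix $\delta\in(0,\frac12]$ and let
\[
G_n:=\{\omega:\ |\phi_j(\omega,0)-\gamma(\omega)|\le\delta\text{ for all integers }j\ge n\}.
\]
These sets increase, and $P(G_n)\to1$. We apply Theorem \ref{thm:AK} to the additive process $\int_I\chi_{G_n}(\tau_{\lfloor y\rfloor}\omega)\,dy$, where $\lfloor y\rfloor\in\Z^d$ is the integer part of $y$. Its limit takes values in $[0,1]$ and has expectation $P(G_n)$, by dominated convergence. So for $P$-a.e.\ $\omega$ the limit is positive for some $n$.

Fix such $\omega$ and $n$, and let $x\in\Rd$. For large $r$ the integral over the cube $Q(rx,\delta r/(16\sqrt d))$ is positive. Hence there is $z\in\Z^d$ with $|z-rx|\le\delta r/8$ and $\tau_z\omega\in G_n$. For large $r$ there are also integers $j_\pm\ge n$ such that $r/j_-$ and $j_+/r$ lie in $[1+\delta,1+2\delta]$. Lemma \ref{lem:stab} and stationarity give
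\[
\phi_{j_+}(\tau_z\omega,0)-C\delta\le\phi_r(\omega,rx)\le\phi_{j_-}(\tau_z\omega,0)+C\delta.
\]
Since $\tau_z\omega\in G_n$ and $\gamma(\tau_z\omega)=\gamma(\omega)$, we get $|\phi_r(\omega,rx)-\gamma(\omega)|\le C\delta$ for all large $r$. Letting $\delta\to0^+$ along a sequence, we obtain the claim for the given $\zeta$ and $R$.

\smallskip\noindent\emph{Step 3: arbitrary $\zeta$ and $R$.}
Rational matrices are dense in $O(d)$, because every orthogonal matrix is a product of reflections, and a reflection whose normal is a rational vector has rational entries. Fix $\omega$ for which Step 2 holds for all rational pairs. Given $(\zeta',R')$ and $\delta\in(0,\frac12]$, Lemma \ref{lem:stab} shows that every rational pair $(\zeta,R)$ sufficiently close to $(\zeta',R')$ satisfies
\[
\phi_{(1+\delta)r}(\omega,rx,\zeta,R)-C\delta\le\phi_r(\omega,rx,\zeta',R')\le\phi_{r/(1+\delta)}(\omega,rx,\zeta,R)+C\delta.
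\]
By Step 2, applied at the points $(1+\delta)^{\mp1}x$, the two outer sides converge to $\gamma(\omega,\zeta,R)\mp C\delta$. We conclude by the continuity of $\gamma$ and the arbitrariness of $\delta$.
\end{proof}

We can now prove the stochastic homogenisation theorem of \cite{DD}.

\begin{theorem}\label{thm:main}
Let $f\in\mathcal{SF}^\alpha$ and $g\in\mathcal{SG}^\vartheta$. There exist $\Omega'\in\mathcal T$, with $P(\Omega')=1$, and functions $\fh(\omega,\xi)$ and $\gh(\omega,\zeta,\nu)$ with the following properties. They are measurable for the product of $\mathcal T$ with the Borel $\sigma$-algebra, they are invariant under $(\tau_z)$, and $\fh(\omega)\in\mathcal F^\alpha$, $\gh(\omega)\in\mathcal G$ for every $\omega\in\Omega$. Moreover, for every $\omega\in\Omega'$:
\begin{itemize}
\item[(a)] for all $x\in\Rd$, $\xi\in\Rkd$, and $\beta>0$,
\[
\fh(\omega,\xi)=\lim_{r\to+\infty}\frac{m^{E^{f(\omega),g^0(\omega)}}(\ell_\xi,Q(rx,r))}{r^d}=\lim_{r\to+\infty}\frac{m_{\beta r}^{E^{f(\omega),g^0(\omega)}}(\ell_\xi,Q(rx,r))}{r^d};
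\]
\item[(b)] for all $x\in\Rd$, $\zeta\in\Rk$, and $\nu\in\Sd$,
\[
\gh(\omega,\zeta,\nu)=\lim_{r\to+\infty}\frac{m^{E^{f^\infty(\omega),g(\omega)}}(u_{rx,\zeta,\nu},Q_\nu(rx,r))}{r^{d-1}};
\]
\item[(c)] for every sequence $\e_n\to0^+$ and every bounded open set $A\subset\Rd$, the functionals $E_{\e_n}(\omega)(\cdot,A)$ $\Gamma$-converge to $E^{\fh(\omega),\gh(\omega)}(\cdot,A)$ in $L^0(\Rd;\Rk)$.
\end{itemize}
If $(\tau_z)$ is ergodic, then $\fh$ and $\gh$ can be taken independent of $\omega$.
\end{theorem}

\begin{proof}
For rational values of the parameters, the functions $\bar f(\cdot,\xi)$ and $\gamma(\cdot,\zeta,R)$ are $\widehat{\mathcal T}$-measurable and invariant. So they agree almost surely with $\mathcal T$-measurable functions, which can be taken constant in the ergodic case. Let $\Omega'\in\mathcal T$ be a set of probability $1$ on which these countably many equalities hold, together with the conclusions of Propositions \ref{prop:vol} and \ref{prop:surf}. Replacing $\Omega'$ by $\bigcap_z\tau_z\Omega'$, we may assume that it is invariant.

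For $\omega\in\Omega'$ we set $\fh(\omega,\xi):=\bar f(\omega,\xi)$ and $\gh(\omega,\zeta,\nu):=\gamma(\omega,\zeta,R_\nu)$. For $\omega\notin\Omega'$ we use the integrands of one fixed $\omega_0\in\Omega'$. These functions are invariant. By the continuity of $\bar f$ and $\gamma$ in the parameters, they are jointly measurable, and independent of $\omega$ in the ergodic case. For every $\omega\in\Omega'$ the pair $(f(\omega),g(\omega))$ has cell limits $\fh(\omega)$ and $\gh(\omega)$. The remaining assertions follow from Proposition \ref{prop:constraint} and Theorem \ref{thm:det}.
\end{proof}

\begin{remark}
Condition (g6) was used only in Proposition \ref{prop:class}, to show that $\gh$ inherits it. If it is deleted from the definition of $\mathcal G$, Theorems \ref{thm:det} and \ref{thm:main} remain true with the same proofs.
\end{remark}

\begin{remark}
Taking for $\Omega$ a single point, we obtain the homogenisation theorem for integrands which are $\Z^d$-periodic in $x$.
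\end{remark}

\end{document}
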